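\documentclass{amsart}
\usepackage{enumerate,amssymb,mathrsfs,stmaryrd}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sL}{\mathscr{L}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\KX}{K_0(\mathbf{Var}_X)}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\trop}{trop}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
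\newtheorem{example}[theorem]{Example}

\title{Jets in Fibers of Tropicalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a closed subvariety of a toric variety over an algebraically closed field of characteristic zero. For smooth $X$, Usatine gave a rational formula for the motivic volumes of the fibers of the tropicalization map on arcs, in the Grothendieck ring with the class $\mathbf{L}$ of the affine line inverted. We show that rationality requires neither smoothness nor the inversion of $\mathbf{L}$. Up to piecewise isomorphism, the images of all the fibers in all the jet schemes are built from affine spaces and one finite list of varieties, and their generating function is rational over the Grothendieck ring itself. For smooth $X$, we prove Usatine's formula in this ring. Our results also give the rationality of Denef and Loeser's jet and arc series before localization. Finally, we show that the finite list can fail to exist in every positive characteristic.
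\end{abstract}

\maketitle

\section{Introduction and Statements of Main Results}

Fix an algebraically closed field $k$, a torus $T$ with character lattice $M$, and a fan $\Delta$ in $N=M^\vee$. Let $X$ be a $d$-dimensional closed subvariety of the toric variety $X(\Delta)$ that meets $T$, and set $U=X\cap T$. An arc $\gamma$ of $X$ with generic point in $U$ has a tropicalization $\trop(\gamma)\in N$, which records the orders of the characters along $\gamma$. Suppose that $X$ is smooth and that $U$ has a simple normal crossing compactification. Usatine \cite[Theorem 1.6]{Usa} computed the motivic volumes $\mu_X(\trop^{-1}(w))$ and showed that their generating function is rational over $\sM_X=\KX[\bL^{-1}]$.

These volumes come from the sets of $m$-jets
\[
	J_m(w)=\theta_m(\trop^{-1}(w))\subset\sL_m(X),
\]
where $\theta_m$ is truncation. Namely, $\mu_X(\trop^{-1}(w))=[J_m(w)]\bL^{-(m+1)d}$ for large $m$. Passing to the volume discards the small values of $m$, and it discards every class killed by a power of $\bL$. Nonzero classes of this kind exist, by a theorem of Borisov \cite{Bor}. In this paper we describe the sets $J_m(w)$ themselves, for all $m$ and for arbitrary singularities of $X$, and we lift Usatine's formula to $\KX$.

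Our arguments apply to any morphism from a variety $X$ to $X(\Delta)$ for which the preimage $U$ of $T$ is nonempty. We work in this generality, which includes the following example.

\begin{example}\label{contact}
Let $X$ be smooth and let $f:X\to\bA^1$ be nonconstant. Then $J_m(m)$ is the contact locus $\{\gamma\in\sL_m(X)\mid \ord f(\gamma)=m\}$. The series $\sum_m[J_m(m)]s^m$ has coefficients in $\KX$. After inverting $\bL$ and rescaling, it becomes the naive motivic zeta function of $f$, which Denef and Loeser computed from a log resolution \cite{DL98}.
\end{example}

Over the localized ring and in characteristic zero, Denef and Loeser proved rationality for truncations of arcs on singular varieties \cite{DL99}, and Cluckers and Loeser developed a general theory with parameters \cite{CL}. The explicit formulas of \cite{BN} and \cite{KU} also take place after localization. The reason is that the change of variables formula determines a class only after multiplication by a power of $\bL$. Segers, Van Proeyen, and Veys \cite{SVV} studied the series of Example \ref{contact} without inverting $\bL$, but they passed to a quotient of the Grothendieck ring in which $\bL$ is not a zero divisor. Motivic nearby fibers can be defined without localization, see \cite{HK} and \cite{NP}, but they do not determine the classes of sets of jets. Kapranov's zeta function, by contrast, can be irrational over the Grothendieck ring \cite{LL}.

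\subsection{Statements of Main Results}

Varieties are integral. Arcs and jets are $k$-valued, and we identify a constructible set with its set of $k$-points. Two constructible sets over $X$ are \emph{piecewise isomorphic} if they have finite partitions into reduced locally closed pieces that are pairwise isomorphic over $X$. They then have the same class in $\KX$.

Our first result requires nothing of the singularities of $X$ or $U$.

\begin{theorem}\label{finite}
Suppose that $k$ has characteristic $0$.
\begin{enumerate}[(a)]
\item There are finitely many $X$-varieties $Z_\alpha$ and affine-linear maps
\[
	(w_\alpha,m_\alpha,e_\alpha):\Z_{\geq0}^{q_\alpha}\to N\times\Z_{\geq0}\times\Z_{\geq0},
\]
with each $(w_\alpha,m_\alpha)$ finite-to-one, such that the following holds. For all $w\in N$ and $m\geq0$, the set $J_m(w)$ is constructible and is piecewise isomorphic over $X$ to
\[
	\bigsqcup_\alpha\ \bigsqcup_{(w_\alpha(p),m_\alpha(p))=(w,m)} Z_\alpha\times\bA^{e_\alpha(p)}.
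\]
\item The series $\sum_{w,m}[J_m(w)]\bx^ws^m$, with coefficients in $\KX$, is a finite sum of terms
\[
	[Z]\,\frac{\bL^{e_0}\bx^{v_0}s^{b_0}}{\prod_{i=1}^q(1-\bL^{e_i}\bx^{v_i}s^{b_i})}.
\]
In each term, $Z$ is an $X$-variety, all $e_i,b_i$ are nonnegative, the $v_i$ lie in one cone of $\Delta$, and $(v_i,b_i)\neq0$ for $i\geq1$.
\end{enumerate}
\end{theorem}

The proof applies to every definable family of sets of arcs, so it also lifts \cite[Theorem 1.1]{DL99}.

\begin{corollary}\label{DL}
Suppose that $k$ has characteristic $0$, and let $V$ be a finite type $k$-scheme. Then
\[
	\sum_{m\geq0}[\sL_m(V)]s^m\qquad\text{and}\qquad\sum_{m\geq0}[\theta_m(\sL(V))]s^m
\]
are rational over $K_0(\mathbf{Var}_V)$. Their denominators are products of factors $1-\bL^es^b$ with $e\geq0$ and $b\geq1$.
\end{corollary}

For smooth $X$, we identify the classes in terms of geometric tropicalization. This needs some notation.

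\begin{definition}\label{data}
Let $X$ be smooth. A \emph{log resolution} is a proper morphism $\pi:Y\to X$ from a smooth variety that is an isomorphism over $U$ and for which $Y\setminus U$ is a simple normal crossing divisor. For a component $D$ of $Y\setminus U$, set $v_D=\val_D|_M\in N$ and $\nu_D=1+\ord_DK_{Y/X}$. For a set $\cS$ of components, let $Y_\cS$ be the locus of points lying on exactly those components. We consider only those $\cS$ with $Y_\cS\neq\emptyset$. For $\bn\in\R^\cS$, set
\[
	\varphi(\bn)=\sum_{D\in\cS}n_Dv_D,\qquad \nu(\bn)=\sum_{D\in\cS}n_D\nu_D.
\]
Let $B_1,\dots,B_r$ be the components of the divisor $X\setminus U$. Let $\ell(w)$ be the largest coefficient occurring in any expression
\[
	w=\sum_i a_i\val_{B_i}|_M\quad\text{with}\quad a_i\in\R_{\geq0}\quad\text{and}\quad\bigcap_{a_i>0}B_i\neq\emptyset,
\]
or $0$ if no coefficient occurs.
\end{definition}

\begin{remark}
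The varieties $\widetilde X_\Delta$ of \cite[Section 4]{Usa} are log resolutions, and $\nu_D$ is denoted there by $m_D+1$. The $v_D$ with $D\in\cS$ are nonzero and lie in one pointed cone of $\Delta$, so $\varphi$ is proper on $\R_{\geq0}^\cS$. The same reasoning shows that $\ell(w)$ is finite.

If $w\in\sigma\in\Delta$, then $\ell(w)\leq\max_u\langle u,w\rangle$, where $u$ runs over generators of $\sigma^\vee\cap M$. Indeed, each $\val_{B_i}|_M$ with $a_i>0$ lies in $\sigma$ and pairs to a positive integer with some generator. Thus $\ell(w)$ is at most the level at which $\trop^{-1}(w)$ is exhibited as a cylinder in \cite[Proposition 4.3]{Usa}.
\end{remark}

\begin{definition}\label{ring}
Let $\sigma\in\Delta$, and let $\kappa\subset\sigma\times\R_{\geq0}$ be a rational polyhedral cone. Let $\KX[\kappa]$ be the ring spanned by the monomials $\bx^ws^m$ for lattice points $(w,m)\in\kappa$. Let $R_\kappa$ be its localization at all elements
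\[
	1-\bL^e\by\qquad\text{and}\qquad\bL^e-\by,
\]
where $e\geq0$ and $\by\neq1$ is one of these monomials. We read $\bL^{-e}\by/(1-\bL^{-e}\by)$ in $R_\kappa$ as $\by/(\bL^e-\by)$.
\end{definition}

Each inverted element has a lowest or highest term with coefficient $\pm1$, so it is not a zero divisor. Hence $R_\kappa$, unlike $\sM_X$, always contains $\KX$.

\begin{theorem}\label{formula}
Suppose that $k$ has characteristic $0$ and that $X$ is smooth. Let $Y$ be any log resolution.
\begin{enumerate}[(a)]
\item If $m\geq\ell(w)$ for all $(w,m)\in\kappa$, then in $R_\kappa$,
\[
	\sum_{(w,m)\in\kappa}[J_m(w)]\bx^ws^m=\sum_\cS(\bL-1)^{|\cS|}[Y_\cS]\,G_\cS,
\]
where $G_\cS$ is the rational function
\[
	G_\cS=\sum_{\substack{\bn\in\Z_{>0}^\cS,\ m\in\Z\\ (\varphi(\bn),m)\in\kappa}}\bL^{md-\nu(\bn)}\bx^{\varphi(\bn)}s^m.
\]
\item Suppose that $m\geq\ell(w)$, and that $\nu(\bn)\leq md$ for all $\cS$ and all $\bn\in\R_{\geq0}^\cS$ with $\varphi(\bn)=w$. Then in $\KX$,
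\begin{equation}\label{main}
	[J_m(w)]=\sum_\cS(\bL-1)^{|\cS|}[Y_\cS]\sum_{\substack{\bn\in\Z_{>0}^\cS\\ \varphi(\bn)=w}}\bL^{md-\nu(\bn)}.
\end{equation}
\item There is an integer $c$, independent of $w$ and $m$, with the following property. Whenever $\trop^{-1}(w)=\theta_m^{-1}(J_m(w))$ and the exponents in \eqref{main} are nonnegative, the difference of the two sides of \eqref{main} is killed by $\bL^c$.
\end{enumerate}
\end{theorem}

Inverting $\bL$ in \eqref{main} and dividing by $\bL^{(m+1)d}$ gives Usatine's formula in characteristic $0$. For a suitable log resolution, the condition on $\nu$ in part (b) is automatic, and the terms of \eqref{main} are the classes of actual strata.

\begin{theorem}\label{strata}
Suppose that $k$ has characteristic $0$ and that $X$ is smooth. There is a log resolution $Y$ such that for all $w$ and all $m\geq\ell(w)$, the set $J_m(w)$ is a disjoint union of smooth locally closed subsets indexed by the pairs $(\cS,\bn)$ in \eqref{main}. The subset indexed by $(\cS,\bn)$ is a tower of Zariski locally trivial affine space bundles, of total relative dimension $md-\nu(\bn)$, over a $\bG_m^\cS$-torsor over $Y_\cS$.
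\end{theorem}

\begin{example}
In Example \ref{contact} we have $\ell(w)\leq w$. Set $N_D=\val_D(f)$. For every log resolution with all $\nu_D\leq dN_D$, and in particular for the one in Theorem \ref{strata}, we obtain
\[
	\sum_{m\geq0}[J_m(m)]s^m=\sum_\cS[Y_\cS]\prod_{D\in\cS}\frac{(\bL-1)\bL^{dN_D-\nu_D}s^{N_D}}{1-\bL^{dN_D-\nu_D}s^{N_D}}\in\KX\llbracket s\rrbracket.
\]
For any other log resolution, this formula of Denef and Loeser holds in the sense of Definition \ref{ring}.
\end{example}

Our last result shows that the hypothesis on the characteristic in Theorem \ref{finite}(a) is necessary.

\begin{theorem}\label{charp}
Suppose that $k$ has characteristic $p>0$. There is a closed subvariety $X\subset\bA^{10}$ with $U$ smooth for which the following holds. There is no finite list of $X$-varieties $Z_\alpha$ such that every $J_m(w)$ is piecewise isomorphic over $X$ to a finite disjoint union of products $Z_\alpha\times\bA^e$.
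\end{theorem}

\begin{remark}
We do not know whether one can take $c=0$ in Theorem \ref{formula}(c). In characteristic $p$, we lift Usatine's formula only for log resolutions obtained by blowing up smooth centers, in the range given by Proposition \ref{tower}. Theorem \ref{charp} concerns piecewise isomorphism, and we do not claim that the corresponding series is irrational.
\end{remark}

\section{Preliminaries}

We collect the results we need on blow-ups and on definable sets. We will also use that in characteristic $0$, a bijection with constructible graph between constructible sets is a piecewise isomorphism. This follows by noetherian induction, since an injective dominant morphism of varieties is then birational.

\subsection{Principalization and Weak Factorization}

Let $E$ be a simple normal crossing divisor on a smooth variety $V$. An \emph{admissible blow-up} of $(V,E)$ is the blow-up $V'\to V$ of a smooth closed subvariety $Z\neq V$ having simple normal crossings with $E$. We equip $V'$ with the reduced preimage $E'$ of $E\cup Z$. We allow $Z$ to be a divisor.

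The following form of Hironaka's theorem is order reduction for the marked ideal $(\cI,1)$, see \cite[Theorem 3.69]{Kol}.

\begin{theorem}[Hironaka]\label{hironaka}
In characteristic $0$, for every nonzero ideal sheaf $\cI$ on $V$, there is a sequence of admissible blow-ups of $(V,E)$ after which the pullback of $\cI$ is the product of the pullbacks of the ideals of the centers.
\end{theorem}

\begin{theorem}[Weak Factorization]\label{weak}
In characteristic $0$, any two log resolutions of a smooth $X$ are connected by a chain of log resolutions in which each step is an admissible blow-up with center in the complement of $U$, or the inverse of one.
\end{theorem}

To deduce this from \cite[Theorem 0.3.1]{AKMW}, extend both resolutions to simple normal crossing compactifications of $U$ that map to a compactification of $X$. Each variety in a weak factorization maps to one of these two, so we may restrict the factorization over $X$.

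\subsection{Definable Sets}

Here and in Sections \ref{balls} and \ref{jets}, the field $k$ has characteristic $0$. Set $K=k(\!(t)\!)$ and $\cO=k\llbracket t\rrbracket$. Let $\ac:K\to k$ be the leading coefficient, with $\ac(0)=0$. A set or map is \emph{definable} if it is given by a first-order formula in the rings $K$ and $k$ with constants from $k$, the ordered group $\Z$, and the maps $\ord$ and $\ac$. A \emph{Presburger set} is a set definable in the ordered group $\Z$ alone.

We use the quantifier elimination theorem \cite[Theorem 4.1]{Pas}, combined with Chevalley's theorem. In its statement we give $\ord(0)$ the value $0$.

\begin{theorem}[Pas]\label{pas}
Every definable subset of $K^a\times k^b\times\Z^c$ is a finite union of sets
\[
	\{(x,\xi,\gamma)\mid(\ac f(x),\xi)\in C,\ (\ord f(x),\gamma)\in P\},
\]
where $f$ is a tuple of polynomials over $k$, the set $C$ is constructible, and $P$ is a Presburger set.
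\end{theorem}

In particular, each member of a definable family of subsets of $k$ is finite or cofinite, with a uniform bound on its size or on the size of its complement. Also, each member of a definable family of functions $k\to\Z$ has finite image.

Every Presburger set is a finite disjoint union of images of injective affine-linear maps from monoids $\Z_{\geq0}^q$, see \cite{GS} and \cite{Ito}.

We call a set of the form $k^b\times\Z^c$ an \emph{auxiliary space}. The next lemma is a standard instance of elimination of imaginaries.

\begin{lemma}\label{code}
Let $(A_p)_{p\in P}$ be a definable family of subsets of $k^b\times\Z^c$. There is a definable map $\tau$ from $P$ to an auxiliary space such that $\tau(p)=\tau(p')$ if and only if $A_p=A_{p'}$.
\end{lemma}

\begin{proof}
By Theorem \ref{pas}, $A_p=\bigcup_{i=1}^rC_{i,p}\times P_{i,p}$, with factors taken from fixed constructible and Presburger families. Partition $\Z^c$ according to the fiber of $A_p$ over each point. There are at most $2^r$ classes. Each class is a Boolean combination of the $P_{i,p}$, and each fiber is a union of some of the $C_{i,p}$. So all the classes belong to one Presburger family, and all the fibers belong to one constructible family.

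Well-order $\Z$ as $0,1,-1,2,\dots$, and order its powers lexicographically. These orders are definable. List the classes by their least elements. For each class, record the least parameter that defines it and a canonical parameter for the corresponding fiber. Canonical parameters exist because algebraically closed fields eliminate imaginaries \cite{Poi}. Record the number of classes as well, and pad with zeros to obtain $\tau(p)$.
\end{proof}

We call $\tau(p)$ the \emph{code} of $A_p$.

\section{Canonical Partitions into Balls}\label{balls}

In this section, we prove the one-variable statement behind Theorem \ref{finite}. A \emph{ball of radius $r\geq0$} is a set $a+t^r\cO\subset\cO$. Its \emph{children} are its sub-balls of radius $r+1$. A function on $\cO^n$ has \emph{level $m$} if it factors through $(\cO/t^{m+1})^n$.

Cell decomposition would partition $\cO$ according to a formula defining a function. We need a partition that depends only on the function, so that it descends to jets in the remaining variables. We use averages to label finite sets of balls, a device familiar from \cite{HK} and \cite{CHR}. For related descriptions of trees of balls, see \cite{Hal}.

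\begin{proposition}\label{partition}
Let $(\psi_p)_{p\in P}$ be a definable family of maps from $\cO$ to an auxiliary space, with $\psi_p$ of level $m(p)$. There is a definable family $(\rho_p)_{p\in P}$ of maps from $\cO$ to an auxiliary space such that
\begin{enumerate}[(a)]
\item every nonempty fiber of $\rho_p$ is a ball of radius at most $m(p)+1$,
\item the value $\psi_p(y)$ and the radius of the fiber through $y$ are among the coordinates of $\rho_p(y)$,
\item and if $\psi_p=\psi_{p'}$, then $\rho_p=\rho_{p'}$.
\end{enumerate}
\end{proposition}

Call a ball \emph{critical} for $p$ if $\psi_p$ is nonconstant on it but constant on each of its children. Critical balls are pairwise disjoint and have radius at most $m(p)$. Every ball on which $\psi_p$ is nonconstant contains one.

\begin{lemma}\label{bounded}
The number of critical balls is bounded independently of $p$.
\end{lemma}

\begin{proof}
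By Theorem \ref{pas}, $\psi_p(y)$ is determined by the values of $\ord$ and $\ac$ on a bounded number of nonzero polynomials in $K[y]$ of bounded degree. Let $f$ be one of them. If no root $\alpha\in\overline K$ of $f$ satisfies $\ord(\alpha-a)\geq r$, then for $y\in a+t^r\cO$,
\[
	\frac{f(y)}{f(a)}=\prod_\alpha\left(1+\frac{y-a}{a-\alpha}\right)\in1+t\cO.
\]
Hence the extension to $\overline K$ of each critical ball contains a root of one of the polynomials. These extensions are pairwise disjoint.
\end{proof}

\begin{lemma}\label{mark}
One can choose a child of each critical ball, definably in $p$ and in a way that depends only on $\psi_p$.
\end{lemma}

\begin{proof}
Let $a+t^r\cO$ be critical, and let $g$ be the first nonconstant coordinate of the function $\xi\mapsto\psi_p(a+t^r\xi)$ on $k$. The function $g$ is definable uniformly in $(p,a,r)$, because the child indexed by $\xi$ is described by $\ord(y-a)$ and $\ac(y-a)$.

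If $g$ has a cofinite fiber, let $F$ be its complement. Otherwise all fibers of $g$ are finite, so $g$ has infinite image and is $k$-valued. Its image then omits at most $b$ elements, with $b$ independent of $(p,a,r)$, and we set $F=g^{-1}(\{0,1,\dots,b\})$.

In both cases $F$ is nonempty and finite of bounded size. So its average $\overline\xi$ is definable, and we choose the child containing $a+t^r\overline\xi$. Changing $a$ translates $F$ and $\overline\xi$ by the same amount, and gives the same child.
\end{proof}

Call the chosen children \emph{marked}.

\begin{proof}[Proof of Proposition \ref{partition}]
The marked balls, together with the maximal balls disjoint from all marked balls, partition $\cO$ into balls of radius at most $m(p)+1$. No part contains a critical ball, so $\psi_p$ is constant on each part.

For $y\in\cO$ and a marked ball $A$ of radius $r_A$, choose $b_A\in A$ and set
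\[
	\delta(y,A)=\begin{cases}(\ac(y-b_A),\ord(y-b_A))&\text{if }y\notin A,\\ (0,r_A)&\text{if }y\in A.\end{cases}
\]
This does not depend on $b_A$. Let $\delta(y)$ be the multiset of all the $\delta(y,A)$. Then $\delta$ is constant on each part.

We claim that $\delta$ separates the parts. Let $y,y'$ lie in different parts, and set $r=\ord(y-y')$ and $B=y+t^r\cO$. Since $B$ lies in no part, it strictly contains $q\geq1$ marked balls and is disjoint from the others. Sum the first entries of those members of $\delta(y)$ whose second entry is $r$. The result is the residue of
\[
	\sum_{A\subset B}t^{-r}(y-b_A).
\]
The same sum for $y'$ differs from this by $q\ac(y-y')\neq0$, which proves the claim.

By Lemma \ref{bounded}, recording multiplicities makes $\delta(y)$ a definable family of subsets of $k\times\Z^2$. Let $\rho_p(y)$ consist of its code, the value $\psi_p(y)$, and the radius of the part containing $y$. Each step depends only on $\psi_p$.
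\end{proof}

\section{Jets in Definable Families}\label{jets}

In this section, we deduce Theorem \ref{finite} and Corollary \ref{DL} from the following statement.

\begin{theorem}\label{definable}
Let $(A_{w,m})$ be a definable family of subsets of $\cO^n$, indexed by $(w,m)\in N\times\Z_{\geq0}$. Then the sets $\theta_m(A_{w,m})\subset\sL_m(\bA^n)$ satisfy the conclusion of Theorem \ref{finite}(a), with $\bA^n$ in place of $X$.
\end{theorem}

All the maps constructed below depend definably on $(w,m)$, which we omit from the notation. Define $\psi_n$ on $\cO^n$ by $\psi_n(x)=(x(0),\epsilon(x))$, where $\epsilon(x)=1$ if $\theta_m(x)\in\theta_m(A_{w,m})$ and $\epsilon(x)=0$ otherwise. This map is definable and has level $m$.

Suppose that $\psi_i$ has been defined on $\cO^i$ and has level $m$. Apply Proposition \ref{partition} in the variable $x_i$, with parameters $(w,m,x_1,\dots,x_{i-1})$, to obtain a map $\rho_i$ on $\cO^i$. It has level $m$ in the last variable by part (a), and in the other variables by part (c). If $i>1$, let
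\[
	\psi_{i-1}(x_1,\dots,x_{i-1})=\text{the code of the set }\rho_i(x_1,\dots,x_{i-1},\cO).
\]
This again has level $m$, so the construction continues down to $\rho_1$.

Set $\rho=(\rho_1,\dots,\rho_n)$, a map on $(\cO/t^{m+1})^n$. For $\zeta=(\zeta_1,\dots,\zeta_n)$ in its image, let $r_i$ be the radius recorded in $\zeta_i$, and set
\[
	e(\zeta)=\sum_{i=1}^n(m+1-r_i)\geq0.
\]

\begin{lemma}\label{fiber}
Taking the coefficients of $t^{r_i},\dots,t^m$ in each $x_i$ gives a bijection $\rho^{-1}(\zeta)\to k^{e(\zeta)}$.
\end{lemma}

\begin{proof}
Suppose that $x_1,\dots,x_{i-1}$ have been chosen with $\rho_j=\zeta_j$ for all $j<i$. If $i>1$, then $\zeta_{i-1}$ contains the code of $\rho_i(x_1,\dots,x_{i-1},\cO)$. This set is therefore the same for all such choices. It contains $\zeta_i$, because $\zeta$ is in the image of $\rho$. So the $x_i$ with $\rho_i=\zeta_i$ form a ball of radius $r_i$, and the same is true when $i=1$. Modulo $t^{m+1}$, the points of this ball correspond bijectively to the choices of the stated coefficients. The lemma follows by induction on $i$.
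\end{proof}

\begin{lemma}\label{constructible}
For fixed $(w,m)$, the integer coordinates of $\rho$ take finitely many values, and $\rho$ has constructible graph.
\end{lemma}

\begin{proof}
Apply Theorem \ref{pas} to the graph, and represent jets by tuples $x$ of polynomials in $t$ of degree at most $m$. Each $f(x)$ is then a polynomial in $t$ of bounded degree, whose coefficients are regular functions on $\sL_m(\bA^n)$. So $\ord f(x)$ takes finitely many values, and both it and $\ac f(x)$ are constructible functions. The graph is thus a finite union of nonempty products of a constructible set and a Presburger set. Since it is a graph, each Presburger factor is a point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{definable}]
The set $\theta_m(A_{w,m})$ is a union of fibers of $\rho$, since $\epsilon$ is a coordinate of $\rho$. It is constructible by Lemma \ref{constructible}. The set
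\[
	\{(w,m,\zeta)\mid\zeta\in\rho(\theta_m(A_{w,m}))\}
\]
is a definable subset of an auxiliary space. By Theorem \ref{pas}, it is a finite disjoint union of products $Z_\alpha\times P_\alpha$, with $Z_\alpha$ a variety and $P_\alpha$ a nonempty Presburger set. After refining, we may assume that $P_\alpha$ is the image of an injective affine-linear map from $\Z_{\geq0}^{q_\alpha}$.

The coordinates $x(0)$ of $\rho$ give a morphism $Z_\alpha\to\bA^n$. The quantities $w$, $m$, and $e(\zeta)$ are affine-linear functions on $P_\alpha$, and they define $(w_\alpha,m_\alpha,e_\alpha)$. By Lemma \ref{constructible}, $(w_\alpha,m_\alpha)$ is finite-to-one.

Send each jet to its value under $\rho$, together with the coefficients in Lemma \ref{fiber}. This is a bijection over $\bA^n$ from $\theta_m(A_{w,m})$ to the required disjoint union. It has constructible graph, so it is a piecewise isomorphism.
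\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
Cover $X$ by finitely many affine opens $X_i$, each mapping to an affine chart $X(\sigma_i)$. It is enough to treat, for each $i$, the arcs with origin in $X_i\setminus\bigcup_{j<i}X_j$. Embed $X_i$ in $\bA^n$ as a closed subvariety. Such an arc has tropicalization $w$ exactly when $\chi^u$ has order $\langle u,w\rangle$ along it for each $u$ in a finite generating set of $\sigma_i^\vee\cap M$. This is a definable condition, so Theorem \ref{definable} gives part (a), with each $w_\alpha$ taking values in one cone $\sigma_i$.

Part (b) follows by summing geometric series. The linear part of $(w_\alpha,m_\alpha,e_\alpha)$ sends each basis vector into $\sigma_i\times\Z_{\geq0}^2$. Its first two components are not both zero, because $(w_\alpha,m_\alpha)$ is finite-to-one.
\end{proof}

\begin{proof}[Proof of Corollary \ref{DL}]
Argue in the same way with $N=0$. On an affine chart cut out by $f_1,\dots,f_r$, take $A_{m}$ to be the set of solutions of $f_1=\dots=f_r=0$ modulo $t^{m+1}$ for the first series, and the set of exact solutions for the second.
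\end{proof}

\section{Logarithmic Jets and Blow-Ups}

In this section, we prove Theorem \ref{strata}. The change of variables formula fibers the jets of a blow-up over the jets of the base, and this forces one to divide by $\bL$. We construct a fibration in the opposite direction, at the price of lowering the order of the jets. To retain the contact orders, we use a form of logarithmic jets, compare \cite{KS}. The characteristic is arbitrary until Lemma \ref{cheap}.

Let $E$ be a simple normal crossing divisor on a smooth $d$-dimensional variety $V$. Let $\bn=(n_D)$ be a tuple of nonnegative integers indexed by its components, with support $\cS$. Let $\sL_m(V,E,\bn)$ be the scheme of $m$-jets $\gamma$ of $V$ equipped with generators $u_D$ of the $\gamma^*\cO_V(D)$, such that the canonical section of $\cO_V(D)$ pulls back to $t^{n_D}u_D$. Every arc with orders $\bn$ along $E$ determines a point of this scheme, its \emph{logarithmic $m$-jet}.

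Take \'etale coordinates $z_1,\dots,z_d$ on an open set where the components of $E$ are coordinate hyperplanes. Call their equations \emph{boundary coordinates}. Write $n_i$ for the prescribed order of a boundary coordinate $z_i$, and set $n_i=0$ for the other coordinates. A logarithmic $m$-jet then consists of an origin in the stratum $V_\cS$ and the expansions of the $z_i$ through degree $n_i+m$. Consequently, every logarithmic jet comes from an arc, and $\sL_m(V,E,\bn)$ is a Zariski locally trivial $\bA^{md}$-bundle over the $\bG_m^\cS$-torsor $\sL_0(V,E,\bn)\to V_\cS$.

Let $\beta:(V',E')\to(V,E)$ be an admissible blow-up with center $Z$. Let $h$ be the codimension of $Z$ minus the number of components of $E$ containing $Z$, so that
\begin{equation}\label{discrepancy}
	K_{V'}+E'=\beta^*(K_V+E)+h\,\beta^{-1}(Z).
\end{equation}
Let $A$ be the set of arcs with orders $\bn$ along $E$ and order $a$ along $Z$, and assume that it is nonempty. Lifting identifies $A$ with the set of all arcs of $V'$ having certain orders $\bn'$ along $E'$, since $(\bn,a)$ and $\bn'$ determine each other.

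\begin{lemma}\label{blowup}
If $m\geq a$, then $A$ is the preimage of a locally closed subset $P\subset\sL_m(V,E,\bn)$, and lifting induces a Zariski locally trivial $\bA^{a(d-h)}$-bundle
\[
	P\to\sL_{m-a}(V',E',\bn').
\]
\end{lemma}

\begin{proof}
Having order $a\leq m$ along $Z$ is a locally closed condition on the underlying $m$-jet, and this defines $P$. If $a=0$, the origin lies outside $Z$ and the claim is clear.

Suppose that $a>0$. Choose the coordinates so that $Z=\{z_1=\dots=z_c=0\}$, and work on the open subset of $P$ where $\ord z_1=a$. The corresponding chart of $V'$ has coordinates $z_i'=z_i/z_1$ for $2\leq i\leq c$ and $z_i'=z_i$ otherwise. Its exceptional divisor is $Z\times\bA^{c-1}$.

Exactly $h$ of $z_1,\dots,z_c$ are not boundary coordinates. From each of the other $d-h$ coordinates, remove the last $a$ coefficients. Since $m\geq a$, these coefficients are unconstrained, so they split off a factor $\bA^{a(d-h)}$. What remains is the origin, together with the following series modulo $t^{m-a+1}$:
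\[
	z_i/t^a\ \text{ for the $h$ coordinates above},\qquad z_i/t^{n_i}\ \text{ for the others}.
\]
The series with $i=1$ is the unit $z_1/t^a$ in either case. Divide the series with $2\leq i\leq c$ by this unit. The result is exactly the data of a logarithmic $(m-a)$-jet with orders $\bn'$ in the chart of $V'$, and multiplication by the unit is an inverse morphism.

These local maps agree on overlaps, since on points they are induced by lifting arcs. The charts cover the target, so the lemma follows.
\end{proof}

Now let $X$ be smooth, and let $\pi:Y\to X$ be a log resolution such that $(Y,Y\setminus U)$ is obtained from $(X,\emptyset)$ by admissible blow-ups with centers $Z_0,\dots,Z_{q-1}$. For $\bn\in\Z_{>0}^\cS$, let $C_\bn$ be the set of arcs of $X$ whose lifts to $Y$ have orders $\bn$ along $\cS$ and order $0$ along the other components. The preimage of $Z_i$ in $Y$ is a divisor supported on $Y\setminus U$. So all arcs in $C_\bn$ have lifts with the same order $a_i$ along $Z_i$. We call $a(\bn)=\sum_ia_i$ the \emph{cost} of these arcs.

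\begin{proposition}\label{tower}
If $m\geq a(\bn)$, then $C_\bn$ is the preimage of a smooth locally closed subset of $\sL_m(X)$. This subset is a tower of Zariski locally trivial affine space bundles, of total relative dimension $md-\nu(\bn)$, over a $\bG_m^\cS$-torsor over $Y_\cS$.
\end{proposition}

\begin{proof}
Let $(X_i,E_i)$ be the successive pairs. The tuple $\bn$ determines the orders $\bn_i$ along $E_i$. Set $m_i=m-a_0-\dots-a_{i-1}$, so that $m_i\geq a_i$ for $i<q$.

Start with $P_q=\sL_{m_q}(X_q,E_q,\bn)$. Let $P_i\subset\sL_{m_i}(X_i,E_i,\bn_i)$ be the preimage of $P_{i+1}$ under the bundle of Lemma \ref{blowup}. By descending induction, the arcs with logarithmic jet in $P_i$ are exactly the lifts to $X_i$ of the arcs in $C_\bn$. Since $E_0=\emptyset$, the set $P_0$ lies in $\sL_m(X)$.

The relative dimension of $P_0$ over $\sL_0(X_q,E_q,\bn)$ is
\[
	m_qd+\sum_ia_i(d-h_i)=md-\sum_ia_ih_i,
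\]
where $h_i$ is the value of $h$ for the $i$th blow-up. Adding the equations \eqref{discrepancy} gives $\sum_ia_ih_i=\nu(\bn)$.
\end{proof}

Principalizing the ideal of $X\setminus U$ would give cost $\sum_i\ord_{B_i}$. The next lemma replaces the sum by a maximum.

\begin{lemma}\label{cheap}
In characteristic $0$, the blow-ups can be chosen so that every arc $\gamma$ with generic point in $U$ has cost $\max_i\ord_{B_i}(\gamma)$.
\end{lemma}

\begin{proof}
For $1\leq j\leq r$, let $\fa_j$ be the sum of the ideals $\cO_X(-B_{i_1}-\dots-B_{i_j})$ over $i_1<\dots<i_j$, and set $\fa_0=\fa_{-1}=\cO_X$. Given an arc or a divisorial valuation, write the orders of the $B_i$ as $\lambda_1\leq\dots\leq\lambda_r$, and set $\lambda_0=0$. Then $\fa_j$ has order $\lambda_1+\dots+\lambda_j$.

Suppose that we have made $\fa_1,\dots,\fa_{j-1}$ invertible at cost $\lambda_{j-1}$. On the resulting smooth variety, the fractional ideal
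\[
	\cI_j=\fa_j\,\fa_{j-2}\,\fa_{j-1}^{-2}
\]
has order $\lambda_j-\lambda_{j-1}\geq0$ along every prime divisor, so it is an ideal. Applying Theorem \ref{hironaka} to $\cI_j$ makes $\fa_j$ invertible, at the additional cost $\lambda_j-\lambda_{j-1}$.

After $r$ steps the cost is $\lambda_r$. Each $\cI_j$ is trivial over $U$, so all centers lie over $X\setminus U$. The cost is positive whenever the origin lies outside $U$, so the final boundary is the full preimage of $X\setminus U$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{strata}]
Take $Y$ as in Lemma \ref{cheap}. Since $\operatorname{div}(\chi^u)=\sum_D\langle u,v_D\rangle D$ on $Y$, the set $\trop^{-1}(w)$ is the disjoint union of the $C_\bn$ with $\varphi(\bn)=w$. Computing the same divisor on $X$ gives
\[
	w=\sum_i\ord_{B_i}(\gamma)\val_{B_i}|_M
\]
for every $\gamma\in C_\bn$. The $B_i$ with positive coefficient all contain the origin of $\gamma$, so $a(\bn)\leq\ell(w)\leq m$. Now apply Proposition \ref{tower}. The images of the $C_\bn$ in $\sL_m(X)$ are disjoint, since each $C_\bn$ is the full preimage of its image.
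\end{proof}

\section{Changing the Log Resolution}

In this section, we prove Theorem \ref{formula}. We compare log resolutions by weak factorization, a method used for invariants in Grothendieck rings in \cite{Bit}. The intermediate resolutions may produce negative powers of $\bL$, and the ring $R_\kappa$ is designed to accommodate them.

Let $\Lambda$ be the localization of $\Z[\bL][\kappa]$ at the elements listed in Definition \ref{ring}. It maps to $R_\kappa$. It is also a subring of $\Z[\bL^{\pm1}]\llbracket\kappa\rrbracket$, so identities in $\Lambda$ may be checked on coefficients after inverting $\bL$.

\begin{lemma}\label{cones}
Each $G_\cS$ lies in $\Lambda$. If all exponents of $\bL$ in the series $G_\cS$ are nonnegative, then only denominators $1-\bL^e\by$ with $e\geq0$ are needed.
\end{lemma}

\begin{proof}
Choose a unimodular subdivision of the pointed cone
\[
	\{(\bn,m)\in\R_{\geq0}^\cS\times\R\mid(\varphi(\bn),m)\in\kappa\}.
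\]
The condition that all $n_D>0$ selects a union of relative interiors of cones in the subdivision. Each contributes a product of fractions $\bL^e\by/(1-\bL^e\by)$ with $e\in\Z$, one for each ray. Here $\by\neq1$, because $\varphi$ is proper on $\R_{\geq0}^\cS$. These fractions lie in $\Lambda$. If one of them has $e<0$, then negative exponents occur in $G_\cS$.
\end{proof}

\begin{lemma}\label{independent}
The element $\sum_\cS(\bL-1)^{|\cS|}[Y_\cS]G_\cS$ of $R_\kappa$ does not depend on the log resolution $Y$.
\end{lemma}

\begin{proof}
By Theorem \ref{weak}, it suffices to treat an admissible blow-up $\beta:Y'\to Y$ with center $Z\subset Y\setminus U$ of codimension $c\geq2$. The contributions over $Y\setminus Z$ agree.

Fix $\cS$ with $Z_\cS=Z\cap Y_\cS\neq\emptyset$. Over $Z_\cS$, the map $\beta$ is a projective bundle. The strict transforms of the components containing $Z$ cut out coordinate hyperplanes in its fibers, and those of the other components in $\cS$ contain its fibers. So there are polynomials $p_{\cS'}\in\Z[\bL]$ with
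\[
	[Y'_{\cS'}\cap\beta^{-1}(Z_\cS)]=p_{\cS'}[Z_\cS].
\]
It is therefore enough to prove that in $\Lambda$,
\begin{equation}\label{local}
	(\bL-1)^{|\cS|}G_\cS=\sum_{\cS'}p_{\cS'}(\bL-1)^{|\cS'|}G_{\cS'}.
\end{equation}

Fix $\bn\in\Z_{>0}^\cS$ and a point $y\in Z_\cS$. Since $Z$ lies in a boundary component, the order $a$ along $Z$ of an arc with orders $\bn$ is bounded. For large $m$, partition the logarithmic $m$-jets with orders $\bn$ and origin $y$ according to $a$. Lemma \ref{blowup} gives
\[
	(\bL-1)^{|\cS|}\bL^{md}=\sum_{\bn'}p_{\cS'}(\bL-1)^{|\cS'|}\bL^{md-ah}.
\]
Here $\bn'$ runs over the order vectors of the lifted arcs, and $\cS'$ is the support of $\bn'$. This is an identity of polynomials, since $\Z[\bL]$ embeds in $K_0(\mathbf{Var}_k)$.

We have $\varphi(\bn')=\varphi(\bn)$, and $\nu(\bn')=\nu(\bn)+ah$ by \eqref{discrepancy}. Thus in $\Z[\bL^{\pm1}]$,
\[
	(\bL-1)^{|\cS|}\bL^{-\nu(\bn)}=\sum_{\bn'}p_{\cS'}(\bL-1)^{|\cS'|}\bL^{-\nu(\bn')}.
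\]
Multiplying by $\bL^{md}\bx^{\varphi(\bn)}s^m$ and summing over all $(\bn,m)$ with $(\varphi(\bn),m)\in\kappa$ gives \eqref{local}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{formula}]
Let $R_\kappa^+$ be the localization of $\KX[\kappa]$ at the elements $1-\bL^e\by$ alone. It is a subring of both $R_\kappa$ and $\KX\llbracket\kappa\rrbracket$.
\begin{enumerate}[(a)]
\item For the log resolution of Theorem \ref{strata}, equation \eqref{main} holds, with nonnegative exponents, at every lattice point of $\kappa$. By Lemma \ref{cones}, both sides of the asserted identity then lie in $R_\kappa^+$, and they are equal. Lemma \ref{independent} extends the identity to every log resolution.

\item If $w\notin|\Delta|$, both sides vanish. Otherwise let $\kappa$ be the cone spanned by $(w,m)$. Since $\ell$ is homogeneous, part (a) applies. By the hypothesis on $\nu$ and Lemma \ref{cones}, both sides of its identity lie in $R_\kappa^+$. We may therefore compare the coefficients of $\bx^ws^m$.

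\item Let $W\subset\KX$ be the $\Z[\bL]$-submodule generated by the $[Y_\cS]$ and the classes $[Z_\alpha]$ of Theorem \ref{finite}. It is noetherian, so the kernel of $W\to\sM_X$ is killed by a single power $\bL^c$. Under the hypotheses of (c), both sides of \eqref{main} lie in $W$. Increasing $m$ by $j$ multiplies both sides by $\bL^{jd}$, and for large $j$ part (b) applies. So their difference lies in this kernel. \qedhere
\end{enumerate}
\end{proof}

\section{Frobenius Twists in Positive Characteristic}

In this section, we prove Theorem \ref{charp}. We use Artin--Schreier equations to make arbitrarily high Frobenius twists of an elliptic curve appear among the $J_m(w)$.

Let $k$ have characteristic $p$, and set $F(b)=b_2^2+b_1b_2-b_1^3$. On $\bG_m^7$, with coordinates $g,\tau,h,y_1,y_2,b_1,b_2$, set
\[
	a_i=y_i^p-g^{p-1}y_i+\tau b_i\quad(i=1,2),\qquad c=F(b).
\]
Let $U$ be the open set where $a_1a_2c\neq0$. The map
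\[
	(g,\tau,a_1,a_2,c,h,hy_1,hy_2,hb_1,hb_2)
\]
is a closed immersion $U\hookrightarrow\bG_m^{10}$. Let $X$ be the closure of $U$ in $\bA^{10}$. For a power $q>1$ of $p$, set
\[
	w_q=(q/p,\,q-1,\,0,0,0,\,q,q,q,q,q).
\]
Write $c_0$ for the value of $c$ at the origin of a jet, and let $E_q$ be the elliptic curve $F(\beta)=c_0^q$ over $k(c_0)$.

\begin{lemma}\label{twist}
The set $J_{q-1}(w_q)$ contains a dense open subset of its closure. This closure is irreducible, and its function field is, over $k(c_0)$, a purely transcendental extension of the function field of $E_q$.
\end{lemma}

\begin{proof}
The last five coordinates vanish modulo $t^q$, so a jet in $J_{q-1}(w_q)$ is given by $g,\tau,a_1,a_2,c$ modulo $t^q$. The unit $g^p/t^q$ modulo $t^q$ is determined by $g$ modulo $t^q$. We may therefore replace the coefficients of $a_i$ by those of the polar part $\alpha_i$ of $a_i/g^p$. With $\eta_i=y_i/g$ and $\lambda=\ac(\tau)/\ac(g)^p$, we have
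\begin{equation}\label{AS}
	\alpha_i\equiv\eta_i^p-\eta_i+\lambda b_i(0)t^{-1}\pmod{k\llbracket t\rrbracket}.
\end{equation}

Write a polar part as $\alpha=\sum_{l=1}^q\alpha[l]t^{-l}$. For $l\leq q$ prime to $p$, let $e$ be maximal with $lp^e\leq q$, and set
\[
	\Psi_l(\alpha)=\sum_{j=0}^e\alpha[lp^j]^{p^{e-j}}.
\]
Solving successively for the coefficients of $\eta$ shows that $\alpha$ is the polar part of some $\eta^p-\eta$ if and only if all $\Psi_l(\alpha)$ vanish. So \eqref{AS} is solvable exactly when $\Psi_l(\alpha_i)=0$ for $l>1$ and $\Psi_1(\alpha_i)=\lambda^qb_i(0)^q$.

Set $\beta_i=\Psi_1(\alpha_i)/\lambda^q$. Among jets with $\ord g=q/p$ and $\ord\tau=q-1$, let $W$ be the locus
\[
	\Psi_l(\alpha_i)=0\quad(l>1,\ i=1,2),\qquad F(\beta)=c_0^q.
\]
Then $J_{q-1}(w_q)\subset W$. Each $\Psi_l$ can replace $\alpha[lp^e]$ as a coordinate. Hence $W$ is the product of the integral surface $F(\beta)=c_0^q$ with $\bG_m^2$ and an affine space.

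Conversely, take a general point of $W$. Then $b(0)=\beta^{1/q}$ has nonzero coordinates and is not a critical point of $F$. By Hensel's lemma, it lifts to an arc $b$ for which $F(b)$ has the prescribed jet. Equation \eqref{AS} then has solutions $\eta_i$. Since $\alpha_i[q]\neq0$, they have poles of order exactly $q/p$, so $y_i$ and $a_i$ are units. Taking $h=t^q$ gives an arc with tropicalization $w_q$ and the given jet.
\end{proof}

\begin{proof}[Proof of Theorem \ref{charp}]
Suppose that a finite list $Z_\alpha$ exists. A piecewise isomorphism over $X$ preserves $c_0$ and matches the pieces of maximal dimension. So by Lemma \ref{twist}, each $E_q$ is stably birational over $k(c_0)$ to the generic fiber of some $Z_\alpha$ over the $c_0$-line. Hence $E_q$ and $E_{q'}$ are stably birational for some $q\neq q'$.

Rational maps from affine spaces to elliptic curves are constant, so these two curves are isomorphic over $\overline{k(c_0)}$. But
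\[
	j(E_q)=\left(\frac{-1}{c_0(1+432c_0)}\right)^q,
\]
and these elements of $k(c_0)$ are distinct for distinct $q$. This is a contradiction.
\end{proof}

\end{document}
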